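# The exact robustness margin for feedback stabilization of quantum spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuously measured spin is to be driven to an eigenstate by feedback from a filter with the wrong initial state and the wrong parameters. Liang, Amini and Mason gave sufficient conditions for this to succeed. We find the necessary and sufficient condition, including the boundary cases, for a larger class of feedback laws. We also compute the exact Lyapunov exponent and describe what happens when the condition fails. We then prove that no bounded causal controller, adaptive or not, tolerates a wider range of measurement gains. As a corollary we settle their conjecture on interior target states.

## 1. Setting and results

### 1.1 The model

Let $N=2J+1\ge2$ and $\Lambda=\{-J,-J+1,\dots,J\}$. We label the basis by eigenvalues: $J_ze_k=ke_k$ and $P_k=e_ke_k^*$ for $k\in\Lambda$. The ladder operators satisfy $-iJ_y=(J_--J_+)/2$ and $[J_+,J_-]=2J_z$. The diagonal entries of a state are its *populations*.

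A *plant* has parameters $\omega\in\mathbb R$, $M>0$, $\eta\in(0,1]$ and *gain* $a=\sqrt{\eta M}$. Its state $\rho_t$ and measurement record $Y_t$ obey

$$
d\rho=(\mathcal L\rho-iu[J_y,\rho])\,dt+G(\rho)(dY-2a\mu\,dt),\qquad dY=dW+2a\mu\,dt. \tag{1}
$$

Here $W$ is a Brownian motion, $\mu=\operatorname{Tr}(J_z\rho)$, and

$$
(\mathcal L\rho)_{jk}=-\Big(i\omega(j-k)+\tfrac M2(j-k)^2\Big)\rho_{jk},\qquad G(\rho)_{jk}=a(j+k-2\mu)\rho_{jk}. \tag{2}
$$

The *filter* $\hat\rho_t$ solves the first equation in (1) with the same $Y$ and $u$, but with its own initial state and parameters $\hat\omega,\hat M,\hat\eta$. Hats always refer to the filter. The feedback is $u_t=u(\hat\rho_t)$.

The target is $P_m$, where $m=J-\bar n$ in the notation of [1]. Put

$$Z_t=(\rho_t,\hat\rho_t),\qquad z_n=(P_n,P_m),\qquad r=\hat a/a,\qquad \hat q=1-\hat\rho_{mm}.$$

We measure the distance to $z_n$ by $d_n=(1-\rho_{nn}+\hat q)^{1/2}$, which is comparable to the Bures distance used in [1].

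### 1.2 Previous results

For a known initial state and known parameters, global stabilization is due to Mirrahimi and van Handel [16]. Exponential stabilization was proved in [2].

For the mismatched system, Liang, Amini and Mason [1] proved almost sure exponential convergence to $z_m$ when $r$ lies in the ranges in the middle column of the table below. For interior targets ($|m|<J$), they require that $u$ vanish near $P_m$, that it satisfy an additional drift inequality, and that both initial states be positive definite. Their bound on the exponent for these targets is $-a^2/2$ when $r=1$. They also proved the case $|m|=J$ of a conjecture from [3].

Later work gives sufficient conditions for general non-demolition measurements, perturbed or time-varying models, and reduced filters [4–7]. See the September 2026 review [8]. Enami and Ohki [9] proposed adapting $\hat a$ in order to remove the restriction on $r$. They proved a conditional local result and left global convergence open.

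I know of no earlier necessary and sufficient condition for this problem, and no earlier bound on the gain tolerance that applies to all controllers. The present paper treats only model (1), not the more general models of [4,5,7].

### 1.3 New results

Call $u$ **admissible** if it is Lipschitz and

$$
u(P_k)\ne0\quad(k\ne m),\qquad u(\hat\rho)=o(\sqrt{\hat q})\quad\text{as }\hat\rho\to P_m .
$$

This includes every feedback allowed in [1]. For example, $u=\hat q$ is admissible for every target. Define

$$
\delta_k(n)=(\hat ak-an)^2-(\hat am-an)^2,\qquad \gamma(n)=\min_{k\ne m}\delta_k(n),\qquad \mathcal N=\{n\in\Lambda:\gamma(n)>0\}.
$$

Thus $n\in\mathcal N$ exactly when $n/r$ is strictly closer to $m$ than to any other level.

**Theorem 1.** *Let $u$ be admissible, $\rho_0$ arbitrary, and $\hat\rho_0>0$.*

*(a) If $\mathcal N=\emptyset$, then $\mathbb P(\hat\rho_t\to P_m)=0$.*

*(b) If $\mathcal N\neq\emptyset$, every $z_n$ with $n\in\mathcal N$ is stable in probability. Almost surely $Z_t\to z_n$ for some random $n\in\mathcal N$, and*

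$$\limsup_{t\to\infty}\frac1t\log d_n(Z_t)\le-\min\{a^2,\gamma(n)\}. \tag{3}$$

*(c) If also $\rho_0>0$, every $n\in\mathcal N$ occurs with positive probability. In this case the limit in (3) exists and equality holds.*

Hence $Z_t\to z_m$ almost surely for every $\rho_0$ **if and only if $\mathcal N=\{m\}$**.

For $0\le m<J$, this condition reads $m/r<m+\frac12\le(m+1)/r$, since these inequalities already imply $(m-1)/r\le m-\frac12<m/r$. For $m=J$ it reads $(J-1)/r\le J-\frac12<J/r$. Negative $m$ is symmetric. We obtain:

| Target | Sufficient, from [1] | Necessary and sufficient |
|---|---|---|
| $m=0$ | $\frac{N-3}{N-2}<r<\frac{N-1}{N-2}$ | $0<r\le2$ |
| $0<m<J$ | $\frac L{L+1}<r<\frac L{L-1}$, with $L=4m(J+m)$ | $\frac{2m}{2m+1}<r\le\frac{2m+2}{2m+1}$ |
| $m=J$ | $\frac{2N-2}{2N-1}<r<\frac{2N-2}{2N-3}$ | $\frac{N-3}{N-2}\le r<\frac{N-1}{N-2}$ (all $r$ if $N=2$) |

For interior targets the exact range does not depend on the dimension. For $N=21$ and $m=1$ it is $(2/3,4/3]$, compared with $(44/45,44/43)$. When $r=1$, the exponent in (3) is $-a^2$ for every target.

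Next, let a **controller** be any bounded process $u_t$ that is progressively measurable for the filtration $(\mathcal F_t)$ of $Y$. It may use arbitrary memory and computation.

**Theorem 2.** *Apply the same controller to two plants, unprimed and primed, with $am=a'n$ for some level $n\ne m$. Suppose that, for some initial state of the first plant, one of the following holds:*

*(i) $\eta,\eta'<1$, and $\rho_t\to P_m$ with positive probability;*

*(ii) $\rho_t\to P_m$ exponentially fast with positive probability.*

*Then $\mathbb P'(\rho'_t\to P_m)<1$ for every $\rho'_0>0$.*

Set $R_m=(|m|+1)/|m|$ if $0<|m|<J$, set $R_m=J/(J-1)$ if $|m|=J>1$, and set $R_m=\infty$ otherwise.

**Corollary 3 (optimal margin).** *Let $0<a_-\le a_+<\infty$. There is a controller giving $\rho_t\to P_m$ almost surely, for all initial states and all plants with gain in $[a_-,a_+]$, if and only if*

$$a_+/a_-<R_m.$$

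*In that case every admissible feedback achieves this exponentially fast, for a suitable $\hat a$ and any $\hat\rho_0>0$.*

*Proof.* The endpoints of the exact range in the table have ratio $R_m$. If $a_+/a_-<R_m$, choose $\hat a$ so that $[\hat a/a_+,\hat a/a_-]$ lies in that range. Otherwise $[a_-,a_+]$ contains gains with $am=a'n$ for a neighbour $n$ of $m$, and Theorem 2(i) applies. ∎

In particular, when $R_m<\infty$, no fixed adaptive scheme converges almost surely for all gains and initial states.

**Corollary 4 (the conjecture in [3, Section 4]).** *Suppose the filter has the true parameters and $\eta<1$. Let $u=\alpha\hat q^\beta$ or $u=\alpha(m-\hat\mu)^\beta$, with $\alpha>0$ and $\beta\ge1$. For every $m$, every $\rho_0$ and every $\hat\rho_0\ne P_m$, we have $Z_t\to z_m$ almost surely, with exponent at most $-\eta M$.*

For non-integer $\beta$, read $x^\beta$ as $|x|^\beta$ or as $\operatorname{sgn}(x)|x|^\beta$. The case $\hat\rho_0=P_m$ must be excluded because it gives $u\equiv0$. For interior targets, the conjectured bound was only $-\eta M/2$.

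**Methods.** The combination of local stability with the support theorem comes from [1,2]. Exact rates from population ratios appear, without feedback, in Benoist and Pellegrini [10]. We also use small-moment Lyapunov functions [15], an indefinite function in the style of Chetaev, Levinson's asymptotic integration argument [14], and the enlargement technique of Jurdjevic and Kupka [13].

## 2. Preliminaries

Positive constants $c,C$ may change from line to line. For Lipschitz $u$, the process $Z$ is a Feller diffusion on a compact set.

We use the standard linear form of (1); see [11]. For any controller, let

$$
d\sigma=(\mathcal L\sigma-iu[J_y,\sigma])\,dt+a(J_z\sigma+\sigma J_z)\,dY,\qquad\sigma_0=\rho_0. \tag{4}
$$

Then $\rho_t=\sigma_t/\operatorname{Tr}\sigma_t$. On $\mathcal F_t$, the law of $Y$ has density $\operatorname{Tr}\sigma_t>0$ with respect to Wiener measure.

Let $B$ be an auxiliary Brownian motion independent of $Y$. Put

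$$
\ell_k(t)=akY_t-a^2k^2t,\qquad D_t=\operatorname{diag}_k\exp\big(\ell_k(t)-ik(\omega t+\sqrt{M-a^2}\,B_t)\big).
$$

Define an invertible matrix $K_t$, path by path, by

$$
K_t=D_t+\int_0^tu_sD_tD_s^{-1}(-iJ_y)K_s\,ds. \tag{5}
$$

Itô's formula shows that $K_t\rho_0K_t^*$ solves (4) with one additional $dB$ term. Averaging over $B$ removes this term, so

$$
\sigma_t=\mathbb E_B[K_t\rho_0K_t^*]. \tag{6}
$$

The same formulas hold for the filter. In particular, positive definiteness is preserved. Since (4) is linear and preserves positivity, we also have the following.

**Domination.** If $\rho_{t_0}>0$, the conditional law of the future record is at least $\lambda_{\min}(\rho_{t_0})$ times the law obtained by resetting the plant at time $t_0$ to any other state.

Write $\Theta_k(\rho)=-i[J_y,\rho]_{kk}$. Then

$$
d\sigma_{kk}=u\Theta_k(\sigma)\,dt+2ak\sigma_{kk}\,dY,\qquad
d\rho_{kk}=u\Theta_k(\rho)\,dt+2a(k-\mu)\rho_{kk}\,dW. \tag{7}
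$$

Positivity gives $|\Theta_k(\rho)|\le C\sqrt{1-\rho_{nn}}$ for all $k,n$.

In Sections 3–5, $u$ is admissible, so $|u|\le C\sqrt{\hat q}$. By (7) and its analogue for the filter, both $x=\hat q$ and $x=d_n^2$ satisfy an equation $dx=x\,(O(1)\,dt+O(1)\,dW)$. They therefore stay positive if they start positive, and

$$
\mathbb E\Big[\sup_{s\le t\le s+2}\hat q_t^{\,p}\,\Big|\,\mathcal F_s\Big]\le C_p\,\hat q_s^{\,p}\qquad(p>0). \tag{8}
$$

## 3. Behaviour when the filter is near the target

### 3.1 Smoothed fractional powers

Small powers of the populations capture their true decay rates, but they are singular when a single population vanishes. The next lemma removes this singularity.

**Lemma 5.** *Let finitely many nonnegative processes satisfy*

$$dx_i=(b_ix_i+f_i)\,dt+g_ix_i\,dW,$$

*with $b_i,g_i$ bounded and $X=\sum_i x_i>0$. Let $\theta,\kappa\in(0,1)$ and $y_i=x_i+\kappa X$. Then $X^\theta\le\sum_iy_i^\theta\le CX^\theta$. Wherever all $|f_i|\le\kappa X$,*

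$$
dy_i^\theta=\Big[\big(\theta b_i+\tfrac12\theta(\theta-1)g_i^2\big)y_i^\theta+O(\kappa^\theta X^\theta)\Big]dt+\big[\theta g_iy_i^\theta+O(\kappa^\theta X^\theta)\big]dW,
$$

*with constants independent of $\kappa$.*

*Proof.* The first claim follows from subadditivity of $x^\theta$ and from $y_i\le2X$. Next,

$$dy_i=(b_iy_i+O(\kappa X))\,dt+(g_iy_i+O(\kappa X))\,dW.$$

Apply Itô's formula. Since $y_i\ge\kappa X$, both $y_i^{\theta-1}\kappa X$ and $y_i^{\theta-2}(\kappa X)^2$ are at most $(\kappa X)^\theta$. ∎

By (7), the ratios $\hat x_k=\hat\rho_{kk}/\hat\rho_{mm}$, $k\ne m$, have this form near $P_m$, with

$$
g_k=2\hat a(k-m),\qquad b_k=g_k(2a\mu-2\hat am),\qquad f_k=O(|u|\sqrt{\hat q})=o(\hat q).
$$

Direct expansion gives

$$
g_k(2an-2\hat am)-\tfrac12g_k^2=-2\delta_k(n). \tag{9}
$$

Near $z_n$, the ratios $x_k=\rho_{kk}/\rho_{nn}$, $k\ne n$, satisfy the same equations with $(a,n)$ in place of $(\hat a,m)$. For them, $\delta_k(n)$ is replaced by $a^2(k-n)^2$, and $f_k=o(d_n^2)$.

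**Lemma 6.** *Let $n\in\mathcal N$ and let $U$ be a neighbourhood of $z_n$. The probability of remaining in $U$ and converging to $z_n$ tends to $1$ as $Z_0\to z_n$. Moreover, (3) holds almost surely on $\{Z_t\to z_n\}$.*

*Proof.* Fix $0<\Gamma<\min\{a^2,\gamma(n)\}$. Apply Lemma 5 to the $x_k$ and $\hat x_k$ together, and put $V=\sum_i y_i^\theta\asymp d_n^{2\theta}$. By (9), near $z_n$ the drift of $V$ is at most

$$
\big(-2\theta\min\{a^2,\gamma(n)\}+C\theta^2+C\kappa^\theta+C|\mu-n|\big)V.
$$

Choose first $\theta$, then $\kappa$, then $\varepsilon$ small. The drift is then at most $-2\theta\Gamma V$ on $\{d_n<\varepsilon\}\subset U$.

Thus $e^{2\theta\Gamma t}V_t$, stopped on leaving this set, is a nonnegative supermartingale. The exit probability is at most $C(d_n(Z_0)/\varepsilon)^{2\theta}$. On paths that never exit, $e^{2\theta\Gamma t}V_t$ is almost surely bounded. Apply this from each integer time, and let $\Gamma$ increase to $\min\{a^2,\gamma(n)\}$. ∎

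### 3.2 If the filter converges, the control is summable

For $\varepsilon>0$, set

$$\Xi_s^\varepsilon=\sup_{t\ge s}\big(|W_t-W_s|-\varepsilon(t-s)\big).$$

This variable is independent of $\mathcal F_s$, and $\mathbb P(\Xi^\varepsilon_s>x)\le2e^{-2\varepsilon x}$. The triangle inequality gives $\Xi_s^\varepsilon\le2\Xi_j^\varepsilon+2\varepsilon$ for $s\in[j,j+1]$.

The next lemma needs no assumption on $r$.

**Lemma 7.** *Let $\hat\rho_0\neq P_m$. Almost surely on $\{\hat q_t\to0\}$,*

$$
\int_0^\infty|u_s|\,e^{b\,\Xi_s^\varepsilon}\,ds<\infty\qquad\text{for all }b,\varepsilon>0. \tag{10}
$$

*On the same event, $\rho_t\to P_n$ for some $n\in\Lambda$, and $\int_0^\infty(\mu_t-n)^2dt<\infty$.*

*Proof.* Apply Lemma 5 to the $\hat x_k$ alone, so that $X\asymp\hat q$. Compute the drift of $\rho_{nn}y_k^\theta$ using (7). The cross-variation term replaces $\mu$ by $n$ in $b_k$. By (9), the drift is

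$$
c_{nk}\,\rho_{nn}y_k^\theta+O\big((\kappa^\theta+|u|)X^\theta\big),\qquad c_{nk}=-2\theta\delta_k(n)+\tfrac12\theta^2g_k^2.
$$

Since $g_k\ne0$, all the $c_{nk}$ are nonzero for every sufficiently small $\theta>0$. Fix such a $\theta$ and define

$$
\Phi=\sum_{n\in\Lambda}\sum_{k\ne m}\frac{\rho_{nn}\,y_k^\theta}{c_{nk}}.
$$

This function may change sign. Its drift is $\sum_ky_k^\theta+O_\theta((\kappa^\theta+|u|)X^\theta)$. Choose $\kappa$ and then $q_*$ small. On $\{\hat q<q_*\}$ the function $\Phi$ is bounded and its drift is at least $\frac12X^\theta$, whatever the value of $\rho$.

For an integer $i$, let $\tau_i=\inf\{t\ge i:\hat q_t\ge q_*\}$. Dynkin's formula gives

$$
\mathbb E\int_i^{\tau_i}\hat q_s^{\,\theta}\,ds<\infty. \tag{11}
$$

Now fix $b,\varepsilon$, take $\theta<\varepsilon/(4b)$, and put $w_j=\sup_{s\in[j,j+1]}|u_s|e^{b\Xi_s^\varepsilon}$. By (8) and the Cauchy–Schwarz inequality,

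$$\mathbb E[w_j^{2\theta}\mid\mathcal F_s]\le C\hat q_s^{\,\theta}\qquad(j-1\le s\le j).$$

Together with (11), this gives

$$
\mathbb E\Big[\mathbf 1_{\{\tau_i=\infty\}}\sum_{j>i}w_j^{2\theta}\Big]\le\sum_{j>i}\int_{j-1}^j\mathbb E\big[\mathbf 1_{\{\tau_i>s\}}w_j^{2\theta}\big]\,ds<\infty.
$$

We may assume $2\theta\le1$, so $\sum_jw_j<\infty$ on $\{\tau_i=\infty\}$. These events cover $\{\hat q_t\to0\}$. By monotonicity, countably many pairs $(b,\varepsilon)$ suffice, and (10) follows.

In particular $\int|u|\,dt<\infty$ on this event. By (7), the martingale part of each $\rho_{kk}$ is then bounded. Hence it converges and has finite quadratic variation. So the populations converge, and $\int(k-\mu)^2\rho_{kk}^2\,dt<\infty$ for every $k$. A level with positive limiting population must therefore equal $\lim\mu_t$. This proves the remaining claims. ∎

### 3.3 The possible limits and the exact rate

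Fix $n\in\Lambda$ and work on the event $\{Z_t\to z_n\}$. Constants in this subsection may depend on the path. With $\tilde Y_t=Y_t-2ant$, we have

$$
\hat\ell_k(t)-\hat\ell_m(t)=\hat a(k-m)\tilde Y_t-\delta_k(n)\,t. \tag{12}
$$

Almost surely on this event, $\tilde Y_t=o(t)$, and $\tilde Y$ is unbounded both above and below.

To see the second fact, stop the drift $2a(\mu-n)$ of $\tilde Y$ when $\int(\mu-n)^2dt$ reaches a given integer. By Novikov's criterion and Girsanov's theorem, the resulting process is a Brownian motion on $[0,\infty)$ under an equivalent measure. By Lemma 7, $\tilde Y$ coincides with one of these countably many processes.

**Lemma 8.** *Let $\emptyset\ne S\subset\Lambda$ satisfy $\delta_k(n)<\delta_l(n)$ whenever $k\in S$ and $l\notin S$. Put $p=|S|$. Almost surely on $\{Z_t\to z_n\}$, and for every continuous path $B$,*

$$\|\wedge^p\hat K_t\|\asymp\exp\sum_{k\in S}\hat\ell_k(t)\qquad(t\ge0).$$

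*The same holds for $K_t$ and $\ell_k$, with $(k-n)^2$ in place of $\delta_k(n)$.*

*Proof.* Let $A_t=\exp(-\sum_{S}\hat\ell_k(t))\wedge^p\hat D_t$. This matrix is diagonal, and its entry at $e_S=\bigwedge_{k\in S}e_k$ has modulus one. By (12), every other diagonal entry of $A_tA_s^{-1}$ has modulus at most

$$\exp\big(C|\tilde Y_t-\tilde Y_s|-c(t-s)\big).$$

Since $\mu_t\to n$, there are $b,\varepsilon>0$ such that $\|A_tA_s^{-1}\|\le e^{b\Xi_s^\varepsilon}$ for all large $s$ and all $t\ge s$.

Let $H$ be the generator induced by $-iJ_y$ on $\wedge^p\mathbb C^N$. By (5), the vector $\psi_t=\exp(-\sum_S\hat\ell_k(t))(\wedge^p\hat K_t)\psi_0$ satisfies

$$
\psi_t=A_tA_{t_0}^{-1}\psi_{t_0}+\int_{t_0}^tu_sA_tA_s^{-1}H\psi_s\,ds.
$$

By (10), we can choose $t_0$ so large that $\|H\|\int_{t_0}^\infty|u_s|e^{b\Xi_s^\varepsilon}ds\le\frac13$. Then every solution is bounded, which gives the upper bound.

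By invertibility, we can choose $\psi_0$ so that $\psi_{t_0}=e_S$. This solution satisfies $\|\psi_t\|\le\frac32$ for $t\ge t_0$. Hence $\|\psi_t\|\ge1-\frac13\cdot\frac32=\frac12$, which gives the lower bound. The proof for $K$ is identical. ∎

**Proposition 9.** *Let $\hat\rho_0>0$. Almost surely on $\{\hat q_t\to0\}$, we have $Z_t\to z_n$ for some $n\in\mathcal N$, and*

$$\liminf_{t\to\infty} t^{-1}\log\hat q_t\ge-2\gamma(n).$$

*If $\rho_0>0$, then also $\liminf t^{-1}\log(1-\rho_{nn}(t))\ge-2a^2$.*

*Proof.* Lemma 7 gives $Z_t\to z_n$ for some $n\in\Lambda$. By (7),

$$d\log\hat\sigma_{mm}=2\,d\hat\ell_m+u\,\Theta_m(\hat\rho)\hat\rho_{mm}^{-1}\,dt.$$

Since $u$ is integrable and $\hat\rho_{mm}\to1$, it follows that

$$
\operatorname{Tr}\hat\sigma_t\le Ce^{2\hat\ell_m(t)}. \tag{13}
$$

Suppose that $n\notin\mathcal N$. Then $S=\{k:\delta_k(n)\le0\}$ contains $m$ and has $p\ge2$ elements. Combine (6), the bound $\|\hat K\|^p\ge\|\wedge^p\hat K\|$, and Lemma 8. The lower constant in that lemma is positive for every $B$, so averaging over $B$ gives

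$$
\operatorname{Tr}\hat\sigma_t\ge\lambda_{\min}(\hat\rho_0)\,\mathbb E_B\|\hat K_t\|^2\ge c\exp\Big(\frac2p\sum_{k\in S}\hat\ell_k(t)\Big).
$$

Comparing with (12) and (13), we find that $\tilde Y_t\sum_{k\in S}(k-m)$ is bounded above.

The function $k\mapsto\delta_k(n)$ is strictly convex and vanishes at $m$. So $S\setminus\{m\}$ lies on one side of $m$, and $\sum_S(k-m)\ne0$. This contradicts the two-sided unboundedness of $\tilde Y$. Thus $n\in\mathcal N$. The argument includes the boundary case $\gamma(n)=0$.

For the rate, take $S=\{k:\delta_k(n)\le\gamma(n)\}$ and $p=|S|\ge2$. Let $\varsigma_t$ be the second largest singular value of $\hat K_t$. Lemma 8, applied to $S$ and to $\{m\}$, gives

$$
\varsigma_t^{\,p-1}\ge\frac{\|\wedge^p\hat K_t\|}{\|\hat K_t\|}\ge c\exp\sum_{k\in S\setminus\{m\}}\hat\ell_k(t).
$$

Since $P_m\hat K_t$ has rank one, $\|(I-P_m)\hat K_t\|\ge\varsigma_t$. So (6) gives $\hat q_t\operatorname{Tr}\hat\sigma_t\ge\lambda_{\min}(\hat\rho_0)\,\mathbb E_B\varsigma_t^2$. By (12) and (13), $\hat q_t\ge e^{-2\gamma(n)t+o(t)}$.

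If $\rho_0>0$, the same argument applies to the plant, with the sets $\{n\}$ and $\{n-1,n,n+1\}\cap\Lambda$. ∎

## 4. Reachability

In Stratonovich form, $dZ=(F_0+uF_1)\,dt+F_2\circ dY$. On the plant component, the vector fields $F_i$ are the trace normalizations of the linear fields

$$
F_0:\ \dot\sigma_{jk}=(\mathcal L\sigma)_{jk}-\tfrac{a^2}2(j+k)^2\sigma_{jk},\qquad
F_1:\ \dot\sigma=-i[J_y,\sigma],\qquad
F_2:\ \dot\sigma_{jk}=a(j+k)\sigma_{jk}.
$$

On the filter component they are the same with hats. The fields $F_0$ and $F_2$ commute.

By the Stroock–Varadhan theorem [12], every trajectory of

$$
\dot z=F_0(z)+u(\hat\rho)F_1(z)+v(t)F_2(z), \tag{14}
$$

with $v$ piecewise constant, lies in the support of the law of $Z$. The drift of $Y$ has been absorbed into $v$.

**Proposition 10.** *Suppose $\mathcal N\ne\emptyset$. Let $\mathcal O$ be the closure of the set reachable by (14) from a point with $\hat\rho\ne P_m$. Then $z_n\in\mathcal O$ for some $n\in\mathcal N$.*

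*Proof.* An invertible matrix $g$ acts on states by $\rho\mapsto g\rho g^*/\operatorname{Tr}(g\rho g^*)$, and pairs of matrices act componentwise. The set $\mathcal O$ is closed and forward invariant under (14). Using large $|v|$ for a short time shows that it is invariant under the *tilts*

$$T_s=(e^{saJ_z},e^{s\hat aJ_z}),\qquad s\in\mathbb R.$$

Let $\mathcal O^+$ be the set of points of $\mathcal O$ at which all populations of both components are positive.

**Step 1: $\mathcal O^+$ is nonempty.** Either the highest or the lowest populated level of the initial filter state differs from $m$. A large tilt brings the filter close to the corresponding eigenstate, where $u\ne0$. Among the points of $\mathcal O$ with $u\ne0$, choose $z$ with the largest number of positive populations.

Suppose that a component $\varrho$ of $z$, with gain $\alpha\in\{a,\hat a\}$, has $\varrho_{kk}=0$. For small $|s|$, run (14) from $T_sz$ for a short time. By maximality this population stays zero. By positivity, so does the whole $k$th column. Differentiating that column at time zero gives

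$$\varrho\,e^{s\alpha J_z}J_ye_k=0\qquad\text{for all small }|s|.$$

Thus $\varrho e_l=0$ for each neighbour $l$ of $k$. Iterating gives $\varrho=0$, a contradiction. So $z\in\mathcal O^+$.

If $m=\pm J$, then $T_sz\to z_m$ as $s\to\pm\infty$. For these targets each $\delta_k(n)$ is largest at $n=m$, so $m\in\mathcal N$ and the proof is finished. From now on let $|m|<J$. Then $u_\pm:=u(P_{\pm J})\ne0$.

**Step 2: instantaneous shears.** Let $\mathfrak w$ be the set of pairs $(A,\hat A)$ such that $(e^{tA},e^{t\hat A})$ maps $\overline{\mathcal O^+}$ into itself for all $t\ge0$. By the Trotter formula, $\mathfrak w$ is a convex cone. It contains $\pm(aJ_z,\hat aJ_z)$.

Suppose that $\pm(\alpha J_z,\hat\alpha J_z)\in\mathfrak w$ for some $\alpha,\hat\alpha>0$. Write

$$A^\sharp=(\mathbf 1_{\{\alpha\ge\hat\alpha\}}A,\ \mathbf 1_{\{\hat\alpha\ge\alpha\}}A).$$

We claim that

$$
u_+J_-^\sharp\in\mathfrak w,\qquad -u_-J_+^\sharp\in\mathfrak w. \tag{15}
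$$

Take $z\in\mathcal O^+$ and $t>0$, and perform three operations:

1. Apply $(e^{s\alpha J_z},e^{s\hat\alpha J_z})$.
2. Run (14) with $v=0$ for time $2te^{-s\max(\alpha,\hat\alpha)}$.
3. Apply $(e^{-s\alpha J_z},e^{-s\hat\alpha J_z})$.

As $s\to\infty$, the filter tends to $P_J$ uniformly during the second operation, so $u\to u_+$. Conjugation by the first operation leaves $F_0$ unchanged. On the plant it replaces $-iJ_y$ by

$$\tfrac12\big(e^{s\alpha}J_--e^{-s\alpha}J_+\big),$$

and on the filter it does the same with $\hat\alpha$. The final point therefore tends to $\exp(tu_+J_-^\sharp)z$.

The unnormalized populations of this limit are polynomials in $t$ that are positive at $0$. They are thus positive for all but finitely many $t$. For such $t$ and large $s$, the second operation ends in $\mathcal O^+$, so the third ends in $\overline{\mathcal O^+}$. Taking limits in $s$, $t$ and $z$ proves the first inclusion in (15). The opposite tilt proves the second.

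**Step 3: if $u_+u_->0$, joint rotations preserve $\overline{\mathcal O^+}$.** Use (15) with $(\alpha,\hat\alpha)=(a,\hat a)$. One of $\pm(J_--J_+)^\sharp$ lies in $\mathfrak w$. It generates a periodic group, so both do.

Adding these elements to those in (15) shows that $\pm J_+^\sharp$ and $\pm J_-^\sharp$ lie in $\mathfrak w$. The group commutator formula then gives $\pm J_z^\sharp\in\mathfrak w$.

The linear span of $J_z^\sharp$ and $(aJ_z,\hat aJ_z)$ contains $(J_z,J_z)$. We may therefore repeat the argument with $\alpha=\hat\alpha=1$. This yields $\pm(iJ_y,iJ_y)\in\mathfrak w$.

**Step 4: the feedback can be cancelled.** We show that from each $z\in\mathcal O^+$ there starts a curve in $\mathcal O$ with initial velocity $F_0(z)$.

If $u_+u_->0$, run (14) with $v=0$ for time $t$, and then apply the joint rotation $e^{itu(z)J_y}$.

If $u_+u_-<0$, the function $s\mapsto u(T_sz)$ has limits of opposite signs, so it vanishes at some $s$. Apply $T_s$, run (14) with $v=0$ for time $t$, and apply $T_{-s}$.

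Now let $f(t)=\operatorname{dist}(e^{tF_0}z,\mathcal O)$. The flow of $F_0$ keeps populations positive. So on any bounded time interval, a nearest point of $\mathcal O$ lies in $\mathcal O^+$ whenever $f$ is small. Following the curve just constructed from that point shows that the upper right derivative of $f$ is at most $Cf$. Hence $f\equiv0$. (This is Nagumo's invariance argument.)

**Step 5.** For $z\in\mathcal O^+$ and $n\in\mathcal N$, the point $T_{2ant}\,e^{tF_0}z$ lies in $\mathcal O$. The populations of its two components are proportional to

$$\rho_{kk}\,e^{-2a^2(k-n)^2t}\qquad\text{and}\qquad\hat\rho_{kk}\,e^{-2\delta_k(n)t}.$$

It therefore tends to $z_n$. ∎

## 5. Proofs of Theorem 1 and Corollary 4

*Proof of Theorem 1.* Part (a) is contained in Proposition 9.

For (b), let $\mathcal C$ be the event that $Z_t\to z_n$ for some $n\in\mathcal N$, and put $h(z)=\mathbb P_z(\mathcal C)$. By Lemma 6, $h\ge\frac12$ on an open set $U$ containing these equilibria.

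Let $z$ be any point with $\hat\rho\ne P_m$. By Proposition 10 and the support theorem, $\mathbb P_z(Z_T\in U)>0$ for some $T$. By the Feller property, this probability is lower semicontinuous in $z$. So $h$ is bounded away from zero near $z$. Compactness gives

$$\inf\{h(z):\hat q\ge\varepsilon\}>0\qquad\text{for every }\varepsilon>0.$$

By Lévy's zero–one law, $h(Z_t)\to\mathbf 1_{\mathcal C}$ almost surely along rational times. Since paths are continuous, $\hat q_t\to0$ almost surely outside $\mathcal C$. Proposition 9 now forces $\mathbb P(\mathcal C)=1$. Stability and (3) follow from Lemma 6.

For (c), Proposition 9 supplies the lower bound matching (3). Fix $n\in\mathcal N$. By (b), for large $t_0$ the filter is close to $P_m$ with positive probability. If the plant is reset to $P_n$ at time $t_0$, Lemma 6 shows that $Y_t/t\to2an$ with positive probability. Since $\rho_{t_0}>0$, domination gives the same conclusion without the reset. The limit of $Y_t/t$ identifies the limiting level, which proves (c). ∎

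*Proof of Corollary 4.* Both feedback laws are admissible. Here $\mathcal N=\{m\}$ and $\gamma(m)=a^2$. By the Markov property, it suffices to prove that almost surely $\hat\rho_t>0$ for all large $t$.

First, $u$ is almost surely nonzero on some time interval. This is immediate for the first law. For the second, $u\equiv0$ would give $\hat\mu\equiv m$. The quadratic variation of $\hat\mu$ is $4a^2\int\operatorname{Var}_{\hat\rho}(J_z)^2dt$, so this would force $\hat\rho_0=P_m$.

Let $\Psi_t$ be the invertible solution of

$$d\Psi=\big(-i\omega J_z-iuJ_y-\tfrac M2J_z^2\big)\Psi\,dt+aJ_z\Psi\,dY,\qquad\Psi_0=I.$$

By (4), the matrix $\Sigma=\Psi^{-1}\hat\sigma(\Psi^*)^{-1}$ satisfies

$$\dot\Sigma=(1-\eta)M\,\Psi^{-1}J_z\hat\sigma J_z(\Psi^*)^{-1}\ge0.$$

So $\ker\Sigma_t$ is nonincreasing, and it is constant on some interval where $u\ne0$. On that interval $\dot\Sigma$ annihilates it. This means that $\ker\hat\sigma_t=(\Psi_t^*)^{-1}\ker\Sigma_t$ is $J_z$-invariant.

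Thus $\ker\hat\sigma_t$ is spanned by basis vectors, and by continuity it is constant on the interval. For $e_k$ in this kernel, the $k$th column of (4) gives $u\hat\sigma J_ye_k=0$. So the kernel is also $J_y$-invariant. By irreducibility it is zero, and it remains zero afterwards. ∎

**Remark.** The hypothesis $\hat\rho_0>0$, which the designer is free to arrange, cannot simply be dropped from Theorem 1. Take $N=4$, $m=3/2$, exact parameters, and a feedback vanishing near $P_m$. Let

$$\rho_0=P_{1/2},\qquad \hat\rho_0=(1-\varepsilon)P_{3/2}+\varepsilon P_{-3/2}.$$

While $u=0$, the process $\log\hat x_{-3/2}$ is a scaled Brownian motion with drift $-6a^2$. For small $\varepsilon$, the control therefore never switches on with positive probability. The statement for $|m|=J$ in the arXiv version of [1] allows singular $\hat\rho_0$, and this example shows that it too needs a restriction.

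## 6. Proof of Theorem 2

Level $m$ of the first plant and level $n$ of the second produce the same signal. We show that a control which leaves the first plant converging to $P_m$ is too weak to tell them apart with certainty.

Put $p=2$ in case (i) and $p=1$ in case (ii). On a small open neighbourhood $\mathcal U$ of $P_m$, the largest eigenvalue $\lambda$ of $\rho$ is simple. It and its eigenprojection $\Pi=\psi\psi^*$ depend smoothly on $\rho$. Let $\xi=\|\Pi-P_m\|$ in the Hilbert–Schmidt norm.

**Step 1: an integrability property.** We claim that, with some probability $\pi>0$,

$$
\rho_t\to P_m\qquad\text{and}\qquad\int^\infty\big(\xi^p+(\mu-m)^2\big)\,dt<\infty. \tag{16}
$$

In case (ii) this is immediate. In case (i), let $(\lambda_i,\psi_i)$ be the other eigenpairs of $\rho$. Itô's formula and second-order eigenvalue perturbation give

$$
d\lambda=-M\sum_i|\langle\psi_i,J_z\psi\rangle|^2\Big[\lambda-\lambda_i-\eta\frac{(\lambda+\lambda_i)^2}{\lambda-\lambda_i}\Big]dt+2a\lambda\big(\langle\psi,J_z\psi\rangle-\mu\big)\,dW.
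$$

The control does not appear. As $\rho\to P_m$, the bracket tends to $1-\eta>0$. Also, near $P_m$,

$$\sum_i|\langle\psi_i,J_z\psi\rangle|^2=\operatorname{Var}_\psi(J_z)\ge c\xi^2,\qquad|\langle\psi,J_z\psi\rangle-m|\le C\xi^2.$$

Shrink $\mathcal U$ accordingly. Started at any integer time and stopped on leaving $\mathcal U$, the process $\lambda$ is then a bounded supermartingale. Its compensator and its quadratic variation are almost surely finite. This proves (16).

**Step 2: the control is almost the derivative of a small angle.** Set

$$A=\frac{-i[J_y,P_m]}{\|[J_y,P_m]\|^2},\qquad\phi=\operatorname{Tr}(A\Pi).$$

We claim that on $\mathcal U$,

$$
\phi=O(\xi),\qquad d\phi=u\,dt+O(\xi)\,dt+O(\xi)\,dY. \tag{17}
$$

The first estimate holds because $\operatorname{Tr}(AP_m)=0$. The control contributes $u\operatorname{Tr}(-iA[J_y,\Pi])=u(1+O(\xi))$ to the drift, and $u$ is bounded.

For the other terms, consider the affine space $\mathcal M$ of trace-one Hermitian matrices commuting with $P_m$. Near $P_m$, the function $\phi$ vanishes on $\mathcal M$. By (2), both $\mathcal L\rho$ and $G(\rho)$ are tangent to $\mathcal M$ at its points. So the smooth functions $D\phi[\mathcal L\rho]$, $D\phi[G]$ and $D^2\phi[G,G]$ vanish on $\mathcal M$. Finally,

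$$\operatorname{dist}(\rho,\mathcal M)=\|[\rho,P_m]\|=\|[\rho,P_m-\Pi]\|\le2\xi.$$

This proves (17). Note that $\rho$, $\xi$ and $\phi$ are functionals of the record. So (17) also holds when another plant generates that record.

**Step 3: the second plant stays near level $n$.** Fix $\varepsilon>0$. For a deterministic $t_0$, let $\tau$ be the first time $t\ge t_0$ at which

$$\rho_t\notin\mathcal U\qquad\text{or}\qquad\int_{t_0}^t\big(\xi^p+(\mu-m)^2\big)ds\ge\varepsilon.$$

By (16), we can choose $t_0$ so that $\mathbb P(\tau=\infty)\ge\pi/2$. The constants below do not depend on $\varepsilon$ or $t_0$.

Put $U_t=e^{-i\phi_tJ_y}$, with $U_{t_0}=I$ if $\tau=t_0$. Define a law $\bar{\mathbb P}$ of the record as follows. Until $t_0$, the first plant generates the record. After $t_0$, the second plant generates it, starting from $\bar\rho_{t_0}=U_{t_0}P_nU_{t_0}^*$.

The laws $\mathbb P$ and $\mathbb P'$ are equivalent on $\mathcal F_{t_0}$, and $\rho'_{t_0}>0$. Domination therefore gives

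$$\bar{\mathbb P}\ll\mathbb P'\quad\text{on }\mathcal F_\infty. \tag{18}$$

Under $\bar{\mathbb P}$, write $dY=d\bar W+2a'\bar\mu\,dt$ for $t\ge t_0$. On $[t_0,\tau)$, equation (17) becomes $d\phi=(u+\alpha)\,dt+\beta\,d\bar W$ with $\alpha,\beta=O(\xi)$.

In the equation for the rotated state $\varrho=U^*\bar\rho U$, the control cancels. Itô's formula gives

$$
d\varrho=(\mathcal L'\varrho+\Delta)\,dt+\big(G'(\varrho)+O(\xi)\big)\,d\bar W,
$$

where

$$
\Delta=i\phi\big([J_y,\mathcal L'\varrho]-\mathcal L'[J_y,\varrho]\big)+i\alpha[J_y,\varrho]+i\beta[J_y,G'(\varrho)]+O(\xi^2).
$$

Let $\zeta^2=\sum_{k\ne n}|\varrho_{kn}|^2$ and $\nu=\operatorname{Tr}(J_z\varrho)=\bar\mu+O(\xi)$. By (2), we have $\Delta=O(\xi)$ and $\Delta_{nn}=O(\xi\zeta+\xi^2)$. Hence, for $\varrho$ near $P_n$,

$$
\operatorname{drift}(1-\varrho_{nn}^2)\le-c(\bar\mu-n)^2+C(\xi\zeta+\xi^2),
$$

$$
\operatorname{drift}(\zeta^2)\le\sum_{k\ne n}\big[a'^2(k+n-2\nu)^2-M'(k-n)^2\big]|\varrho_{kn}|^2+C(\xi\zeta+\xi^2).
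$$

In case (i) we have $a'^2<M'$, so the last sum is at most $-c\zeta^2$ near $P_n$. By Young's inequality it absorbs the terms $C\xi\zeta$, at a cost of $C\xi^2$. In case (ii) we simply use $\xi\zeta+\xi^2\le C\xi$.

In both cases, the function $V=1-\varrho_{nn}^2+(p-1)\zeta^2$ satisfies

$$
\operatorname{drift}(V)\le-c(\bar\mu-n)^2+C\xi^p
$$

as long as $V<v_*$, for some fixed $v_*>0$.

Let $T$ be the minimum of $\tau$ and the first time at which $V=v_*$. Since $V\ge0$ and $V_{t_0}=0$, optional stopping gives

$$
\bar{\mathbb P}(T<\tau)\le C\varepsilon,\qquad\bar{\mathbb E}\int_{t_0}^T(\bar\mu-n)^2\,dt\le C\varepsilon. \tag{19}
$$

**Step 4: the two laws are close.** Since $am=a'n$,

$$a'\bar\mu-a\mu=a'(\bar\mu-n)-a(\mu-m).$$

By Girsanov's theorem, (19) and the definition of $\tau$, the relative entropy of $\bar{\mathbb P}$ with respect to $\mathbb P$ on $\mathcal F_{T\wedge t}$ is

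$$
2\,\bar{\mathbb E}\int_{t_0}^{T\wedge t}(a'\bar\mu-a\mu)^2\,ds\le C\varepsilon .
$$

Apply Pinsker's inequality to the event $\{T=\tau\le t\}$ and let $t\to\infty$. This gives

$$\bar{\mathbb P}(T=\tau<\infty)\le1-\pi/2+C\sqrt\varepsilon.$$

Together with (19), for small $\varepsilon$ we obtain

$$\bar{\mathbb P}(T=\infty)\ge\pi/2-C\sqrt\varepsilon-C\varepsilon>0.$$

On $\{T=\infty\}$, (19) gives $\int^\infty(\bar\mu-n)^2dt<\infty$ almost surely, and hence $Y_t/t\to2a'n$. By (18), it follows that $\mathbb P'(Y_t/t\to2a'n)>0$.

On the other hand, $\rho_t'\to P_m$ implies $Y_t/t\to2a'm$ almost surely under $\mathbb P'$. Since $n\ne m$, we conclude that $\mathbb P'(\rho'_t\to P_m)<1$. ∎
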